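\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Span}{span}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\title{Generating sets for flags via increasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Glaudo, Kravitz, and Lowen that determines how many vectors are needed, in the worst case, to generate $m$ complete flags in dimension $d$. Its main assertion is that $5d/3$ vectors suffice for three flags. We obtain this by averaging two elementary bounds, $2d-\ell$ and $(3d+\ell)/2$, where $\ell$ is the length of a longest increasing subsequence of the permutation relating two of the flags.
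\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite field $\K$, for instance $\mathbb R$. A \emph{(complete) flag} $U^\bullet$ in $\K^d$ is a chain of subspaces
\[
\{0\}=U^0\subset U^1\subset\cdots\subset U^d=\K^d
\]
with $\dim U^i=i$. It is \emph{generated} by a set $S\subseteq\K^d$ if every $U^i$ is spanned by vectors from $S$. Write $\mu(U_1^\bullet,\dots,U_m^\bullet)$ for the least size of a set generating all of the flags $U_1^\bullet,\dots,U_m^\bullet$, and write $\mu(m,d)$ for the largest value of this quantity among $m$-tuples of flags in $\K^d$. Classically, any two flags are generated by a common basis, so $\mu(2,d)=d$. Glaudo, Kravitz, and Lowen found all of the remaining values.

\begin{theorem}[{\cite[Theorem 1.1]{GKL}}]\label{thm:main}
Let $m,d\in\N$. If $m=1$ or $d=1$, then $\mu(m,d)=d$. Otherwise,
\[
\mu(m,d)=
\begin{cases}
\frac{md}{2} &\quad\text{if $m$ is even};\\[2pt]
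\frac{md}{2}+\floor{\frac{2d}{3}}-\frac d2 &\quad\text{if $m$ is odd}.
\end{cases}
\]
\end{theorem}

The purpose of this note is to give a simpler, self-contained proof. The difficulty lies entirely in the inequality $\mu(3,d)\le 5d/3$. The argument in \cite{GKL}, which is the only earlier one that we know, attaches a union of cycles to a triple of flags and sorts the cycles into three classes. It then compares the sizes of these classes by following the dimensions of triple intersections along a specially constructed lattice path.

We need neither the three classes nor the lattice path, and we never consider a triple intersection. Instead we use a single parameter. The relative position of $U^\bullet$ and $V^\bullet$ is a permutation; let $\ell$ be the length of its longest increasing subsequence. We show that every third flag $W^\bullet$ satisfies
\begin{equation}\label{eq:two}
\mu(U^\bullet,V^\bullet,W^\bullet)\le 2d-\ell
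\qquad\text{and}\qquad
2\mu(U^\bullet,V^\bullet,W^\bullet)\le 3d+\ell.
\end{equation}
The sum of these two inequalities is $3\mu(U^\bullet,V^\bullet,W^\bullet)\le 5d$.

The new ingredients are the parameter $\ell$ and the first inequality, which takes one application of Gaussian elimination. The second inequality is proved with the graph of \cite[Section 5.1]{GKL} and the device of joining crossing odd cycles from \cite[Sections 5.2--5.3]{GKL}. The lower bound and the reduction to three flags also follow \cite{GKL}; we prove the parts that we use.

\subsection{Organization of the paper}
Section~\ref{sec:two} contains the elimination lemma and the case of two flags. Section~\ref{sec:generic} gives extremal examples in dimensions $2$ and $3$, and Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to the bound $\mu(3,d)\le5d/3$. We prove \eqref{eq:two} in Section~\ref{sec:three}, which depends only on Section~\ref{sec:two}. Section~\ref{sec:remarks} collects some complements.

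\subsection{Notation and terminology}
Put $\N=\{1,2,\dots\}$ and $[d]=\{1,\dots,d\}$. Following \cite{GKL}, we call the subspaces $U^1,\dots,U^d$ the \emph{layers} of $U^\bullet$, and we call the vectors in $U^i\setminus U^{i-1}$ \emph{new} for $U^i$. A set generates a flag exactly when every layer has a new vector in the set. We will repeatedly use the following observation:
\begin{equation}\label{eq:new}
\text{if $x$ is new for $U^i$ and $y\in U^{i-1}$, then $x+y$ is new for $U^i$.}
\end{equation}

\section{Two flags}\label{sec:two}

The linear algebra behind the upper bound is the following standard form of Gaussian elimination.

\begin{lemma}\label{lem:elim}
Let $W^\bullet$ be a flag in $\K^d$, and let $x_1,\dots,x_t\in\K^d$ be linearly independent. Then there are vectors
\[
y_a\in x_a+\Span(x_1,\dots,x_{a-1})\qquad(a\in[t])
\]
that are new for $t$ different layers of $W^\bullet$.
\end{lemma}

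\begin{proof}
By independence, the coset $x_a+\Span(x_1,\dots,x_{a-1})$ does not contain $0$. Choose $y_a$ in this coset to be new for as low a layer of $W^\bullet$ as possible. Suppose that $b<a$ and that $y_a,y_b$ are both new for $W^k$. Since $W^k/W^{k-1}$ is one-dimensional, we have $y_a-cy_b\in W^{k-1}$ for some $c\in\K$. But $y_a-cy_b$ lies in the same coset as $y_a$, which contradicts the choice of $y_a$.
\end{proof}

The classical result on two flags, a form of the Bruhat decomposition, follows at once. (See \cite[Section 2]{GKL} for background and for a related proof, credited there to Wofsey.)

\begin{corollary}\label{cor:two}
For any flags $U^\bullet,V^\bullet$ in $\K^d$, there are a basis $s_1,\dots,s_d$ and a permutation $\sigma$ of $[d]$ such that $s_i$ is new for $U^i$ and for $V^{\sigma(i)}$, for every $i\in[d]$. In particular, $\mu(2,d)\le d$.
\end{corollary}

\begin{proof}
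Pick $x_i$ new for $U^i$, and apply Lemma~\ref{lem:elim} to $V^\bullet$ and $x_1,\dots,x_d$. The resulting vectors $s_1,\dots,s_d$ are new for $d$ different layers of $V^\bullet$. By \eqref{eq:new}, each $s_i$ is still new for $U^i$, so they form a basis.
\end{proof}

\section{Generic flags in low dimensions}\label{sec:generic}

The lower bound is built from two small examples. This is the only step of the proof that requires $\K$ to be infinite.

\begin{proposition}\label{prop:small}
For every $m\in\N$, we have $\mu(m,2)\ge m$ and $\mu(m,3)\ge\ceil{3m/2}$.
\end{proposition}

\begin{proof}
In $\K^2$, take $m$ flags whose one-dimensional layers are distinct. Each of these lines needs its own vector.

In $\K^3$, choose distinct $t_1,\dots,t_m\in\K$ and consider the distinct planes
\[
P_r=\{(x,y,z): x+t_ry+t_r^2z=0\}\qquad(r\in[m]).
\]
A nonzero polynomial of degree at most $2$ has at most two roots, so a nonzero vector lies in at most two of these planes. Since $P_r$ contains infinitely many lines and shares only one with each other plane, it contains a line $L_r$ lying in no other plane. A set generating the $m$ flags $\{0\}\subset L_r\subset P_r\subset\K^3$ contains a nonzero vector from each $L_r$. These $m$ vectors are distinct, and none is new for any of the planes. The planes therefore require at least $\ceil{m/2}$ further vectors.
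\end{proof}

\section{Reducing to three flags}\label{sec:reduction}

We next record how $\mu$ behaves under adding flags and under adding dimensions, as in \cite[Section 4]{GKL}.

\begin{proposition}\label{prop:add}
For all $m,n,d,e\in\N$, we have
\[
\mu(m+n,d)\le\mu(m,d)+\mu(n,d)
\qquad\text{and}\qquad
\mu(m,d+e)\ge\mu(m,d)+\mu(m,e).
\]
\end{proposition}

\begin{proof}
The first inequality comes from taking a union of two generating sets. For the second, let $(U_r^\bullet)_{r\in[m]}$ and $(V_r^\bullet)_{r\in[m]}$ attain $\mu(m,d)$ and $\mu(m,e)$. \emph{Stack} them to form flags in $\K^d\oplus\K^e$:
\[
W_r^i=U_r^i\oplus\{0\}\quad(0\le i\le d),
\qquad
W_r^{d+j}=\K^d\oplus V_r^j\quad(0\le j\le e).
\]
Suppose that $S$ generates every $W_r^\bullet$. The elements of $S$ inside $\K^d\oplus\{0\}$ generate every $U_r^\bullet$. For $j\in[e]$, a new vector for $W_r^{d+j}$ lies outside $\K^d\oplus\{0\}$ and projects to a new vector for $V_r^j$. So the projections of the other elements of $S$ generate every $V_r^\bullet$, and $|S|\ge\mu(m,d)+\mu(m,e)$.
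\end{proof}

The main theorem now rests on the following bound, whose proof occupies Section~\ref{sec:three}.

\begin{theorem}\label{thm:three}
For every $d\in\N$, we have $\mu(3,d)\le 5d/3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $m=1$ and $d=1$ are clear, so let $m,d\ge2$.

For the upper bound, split the flags into pairs, together with one triple if $m$ is odd. Corollary~\ref{cor:two} and Theorem~\ref{thm:three} give $\mu(m,d)\le md/2$ for even $m$, and
\[
\mu(m,d)\le\frac{(m-3)d}{2}+\floor{\frac{5d}{3}}=\frac{md}{2}+\floor{\frac{2d}{3}}-\frac d2
\]
for odd $m$.

For the lower bound, write $d=2a+3b$ with $a\in\{0,1,2\}$ and an integer $b\ge0$. Propositions~\ref{prop:small} and~\ref{prop:add} give
\[
\mu(m,d)\ge am+b\ceil{3m/2}.
\]
The right-hand side is $md/2$ for even $m$ and $md/2+b/2$ for odd $m$. Finally, $\floor{2d/3}=a+2b$, so $b/2=\floor{2d/3}-d/2$.
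\end{proof}

\section{Three flags}\label{sec:three}

Let $U^\bullet,V^\bullet,W^\bullet$ be flags in $\K^d$, and abbreviate $\mu=\mu(U^\bullet,V^\bullet,W^\bullet)$. Fix $s_1,\dots,s_d$ and $\sigma$ as in Corollary~\ref{cor:two} for the pair $U^\bullet,V^\bullet$. Let $\ell$ be the largest size of a subset of $[d]$ on which $\sigma$ is increasing.

\subsection{Long increasing subsequences}
Along an increasing subsequence, we can eliminate with respect to $W^\bullet$ without disturbing the other two flags.

\begin{lemma}\label{lem:long}
We have $\mu\le 2d-\ell$.
\end{lemma}

\begin{proof}
Choose $i_1<\dots<i_\ell$ with $\sigma(i_1)<\dots<\sigma(i_\ell)$. Apply Lemma~\ref{lem:elim} to $W^\bullet$ and $s_{i_1},\dots,s_{i_\ell}$ to obtain $y_1,\dots,y_\ell$. For each $a\in[\ell]$,
\[
y_a-s_{i_a}\in\Span(s_{i_1},\dots,s_{i_{a-1}})\subseteq U^{i_a-1}\cap V^{\sigma(i_a)-1},
\]
so $y_a$ is new for $U^{i_a}$ and for $V^{\sigma(i_a)}$ by \eqref{eq:new}. Replace each $s_{i_a}$ by $y_a$ in the list $s_1,\dots,s_d$. The resulting $d$ vectors still generate $U^\bullet$ and $V^\bullet$, and they include new vectors for $\ell$ different layers of $W^\bullet$. Add one vector for each of the other $d-\ell$ layers of $W^\bullet$.
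\end{proof}

\subsection{Short increasing subsequences}
When $\ell$ is small, we instead arrange for most layers to share a new vector in pairs.

\begin{lemma}\label{lem:short}
We have $2\mu\le 3d+\ell$.
\end{lemma}

\begin{proof}
Regard the layers of the three flags as $3d$ distinct vertices. Applying Corollary~\ref{cor:two} to each pair of flags gives three perfect matchings, one per pair, in which the two ends of every edge have a common new vector. For $U^\bullet,V^\bullet$ we use the edges $e_i=\{U^i,V^{\sigma(i)}\}$. In the union of the three matchings, each vertex has exactly one neighbor in each of the other two flags. This graph is therefore a disjoint union of cycles, each containing some $e_i$.

Mark one edge $e_i$ in each odd cycle. As long as two unpaired odd cycles have marked edges $e_i,e_j$ with $i<j$ and $\sigma(i)>\sigma(j)$, pair these two cycles. When the process stops, $\sigma$ is increasing on the indices of the marked edges of the unpaired odd cycles. Hence the number $t$ of such cycles is at most $\ell$.

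If two cycles were paired through $e_i,e_j$ as above, then \eqref{eq:new} shows that $s_i+s_j$ is new for both $U^j$ and $V^{\sigma(i)}$. These two vertices lie one on each cycle. Select the vector $s_i+s_j$ and delete both vertices. From each unpaired odd cycle, delete any one vertex and select a new vector for it.

Every odd cycle has now lost exactly one vertex, so what remains consists of paths and cycles of even order. Take a perfect matching of this graph, and select a common new vector for each of its edges. Every layer now has a selected new vector, and all but $t$ of the layers were handled in pairs. Thus
\[
\mu\le t+\frac{3d-t}{2}\le\frac{3d+\ell}{2}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemmas~\ref{lem:long} and~\ref{lem:short}, we have $3\mu\le(2d-\ell)+(3d+\ell)=5d$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

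The following remarks are not needed for Theorem~\ref{thm:main}.

\subsection{Equality cases}
The two inequalities in \eqref{eq:two} show that a triple requiring $5d/3$ vectors must have $\ell=d/3$. By symmetry, this holds for each of its three pairs of flags.

Moreover, the bound $\min\{2d-\ell,\floor{(3d+\ell)/2}\}$ is attained for every $\ell\in[d]$. To see this, stack $\ell$ generic triples, of dimensions $d_1,\dots,d_\ell$ summing to $d$. Each block contributes a decreasing run to $\sigma$, and the runs are arranged in increasing order, so the longest increasing subsequence has length $\ell$. A block of dimension $1$ needs one vector, and a block of dimension $n\ge2$ needs $\ceil{3n/2}$ by \cite[Proposition 3.2]{GKL}. These requirements add up, as in the proof of Proposition~\ref{prop:add}. If $\ell\ge d/3$, take all $d_r\le3$; the total is $\sum_r(2d_r-1)=2d-\ell$. If $\ell<d/3$, take $d_1=\dots=d_{\ell-1}=3$; the total is
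\[
5(\ell-1)+\ceil{\frac{3(d-3\ell+3)}{2}}=\floor{\frac{3d+\ell}{2}}.
\]

\subsection{A transverse pair}
Suppose that $U^i\cap V^{d-i}=\{0\}$ for all $i$. Then $i+\sigma(i)\ge d+1$ for all $i\in[d]$, which forces $\sigma(i)=d+1-i$ and $\ell=1$. Lemma~\ref{lem:short} then gives $\mu(U^\bullet,V^\bullet,W^\bullet)\le\ceil{3d/2}$ for every $W^\bullet$. This bound is stated without a detailed proof at the end of \cite[Section 3]{GKL}.

\subsection{Finite fields}
Sections~\ref{sec:two} and~\ref{sec:three} use nothing about $\K$. Hence \eqref{eq:two} holds over every field. So does the upper bound in Theorem~\ref{thm:main}, as was already observed in \cite[Section 6.2]{GKL}.

\end{document}
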